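# Twisted Riemann–Roch by dividing by two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Carey–Wang Riemann–Roch theorem in twisted K-theory. The usual computation of the Chern character of a Thom class divides by an Euler class, which is legitimate only on a classifying space. We work instead on the fibrewise one-point compactification. There the Euler class integrates to $\chi(S^{2k})=2$, and the only division is by $2$.

## 1. The theorem and earlier proofs

Manifolds are smooth, oriented and without boundary, but need not be compact. K-theory has compact supports, and cohomology is complex de Rham cohomology. We write $o_V$ for the orientation twisting of an oriented vector bundle $V$, and $o_X=o_{TX}$.

**Theorem 1** ([CW, Theorem 5.3]). *Let $f:X\to Y$ be a smooth map with $\dim Y-\dim X$ even, and let $f_!:K^0(X,o_X)\to K^0(Y,o_Y)$ be the push-forward. For every $a\in K^0(X,o_X)$,*
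$$\mathrm{Ch}(f_!a)\,\hat A(Y)=f_*\big(\mathrm{Ch}(a)\,\hat A(X)\big)\qquad\text{in }H_c^{ev}(Y).$$

**Earlier proofs.** The untwisted theorem is due to Atiyah and Hirzebruch [AH]. Twisted versions appear in [BEM] for K-oriented maps, and in [CMW, §4] and [CW] for general maps. It is classical that such theorems reduce to one computation (see [D]): the Chern character of the Thom class of $E$ has fibre integral $\hat A(E)^{-1}$. There are two standard ways to make this computation.

1. Restrict to the zero section and cancel the Euler class $e(E)$; see [K, V.4] and [LM, III.12]. On a manifold $e(E)$ is nilpotent, so the cancellation must be done universally. It requires the Thom isomorphism, classifying spaces and knowledge of their cohomology.
2. Compute the Chern character form of a superconnection as a Gaussian Berezin integral; see [MQ] and [PV, §6].

The proof in [CW] applies the first method to both $TX$ and $TY$. It identifies $f_!$ with the push-forward along $df:TX\to TY$, and then invokes the Atiyah–Hirzebruch theorem for $df$. Its division by $e(TX)$ is written in $H^*(X)$, so the universal argument still has to be supplied.

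**What is new.** The contribution is the proof, whose main step is to add two equations. On the sphere bundle $q:S(E\oplus\mathbb R)\to X$, the half-spinor bundles $\Delta^\pm$ of the vertical tangent bundle $T$ satisfy
$$\mathrm{ch}\,\Delta^++\mathrm{ch}\,\Delta^-=\text{a pull-back from }X,\qquad \mathrm{ch}\,\Delta^+-\mathrm{ch}\,\Delta^-=e(T)\,q^*\hat A(E)^{-1}.$$
Adding and integrating over the fibre gives $2\,q_*\mathrm{ch}\,\Delta^+=2\hat A(E)^{-1}$, which is the required computation.

The proof does not use the untwisted Riemann–Roch theorem, an index theorem, classifying spaces, the splitting principle or superconnections. Nor does it use the Thom isomorphism theorem for a nontrivial bundle, in K-theory or in cohomology. Its inputs are basic Chern–Weil theory, the theorems of Stokes and Fubini, and the volume of the round sphere. Bott periodicity and Poincaré duality enter only through the definitions of $f_!$ and $f_*$.

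The argument also covers two cases not written out in [CW]: odd-dimensional $X$ and $Y$, and an additional twisting that need not be torsion (§4).

The ingredients are classical. The description of the Thom class by spinors on the sphere bundle goes back to Atiyah, Hirzebruch and Bott (see [B]). It underlies the vector bundle modification of Baum and Douglas [BD, BvE]. Using half the vertical Euler class to split the cohomology of an even sphere bundle is also a familiar device. I know of no earlier proof of the theorem that combines them in this way.

## 2. Definitions

This section recalls standard definitions and fixes signs.

**Twisted bundles.** A *sign twist* $w$ on $M$ is a locally constant Čech cocycle $w_{ijk}\in\{\pm1\}$ on an open cover $\{U_i\}$. A *$w$-bundle* $W$ consists of complex vector bundles $W_i\to U_i$ and gluing isomorphisms with $g_{ij}g_{jk}=w_{ijk}g_{ik}$. We write twists additively, so they add under tensor product.

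Since $w$ is locally constant, $W$ admits connections, and $\mathrm{ch}\,W=\operatorname{tr}\exp(iF_W/2\pi)$ is a global closed form. Its class does not depend on the connection. A *sign change* consists of refining the cover and multiplying the $g_{ij}$ by locally constant signs. It does not alter curvature. All identifications of twists in §§2–3 are sign changes, so they preserve Chern characters.

Classes in $K^0(M,w)$ are represented by triples $(A,B,\sigma)$, where $\sigma:A\to B$ is a map of $w$-bundles that is invertible off a compact set. Choose connections that $\sigma$ intertwines off a compact set, and put
$$\mathrm{Ch}(A,B,\sigma)=[\mathrm{ch}\,A-\mathrm{ch}\,B]\in H_c^{ev}(M).$$
Triples are multiplied by the graded tensor product, which is invertible wherever either factor is. For an open embedding $j:U\to M$, extension by zero $j_!$ is obtained by extending a suitable representative to a triple on $M$ that is invertible off a compact subset of $U$.

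We use two properties of $\mathrm{Ch}$.

* **(C1)** It commutes with proper pull-back and with extension by zero.
* **(C2)** $\mathrm{Ch}(a\otimes W)=\mathrm{Ch}(a)\,\mathrm{ch}\,W$ for every sign-twisted bundle $W$.

Both hold for the representing forms. For (C1), pull back or restrict the connections. For (C2), use $F_{A\otimes W}=F_A\otimes1+1\otimes F_W$.

**Spinors.** Let $k\ge1$, and let $\gamma_1,\dots,\gamma_{2k}$ be anticommuting Hermitian involutions of $S=\mathbb C^{2^k}$. Put
$$\varepsilon_j=i\gamma_{2j-1}\gamma_{2j},\qquad \Gamma=\gamma_{2k+1}=\varepsilon_1\cdots\varepsilon_k,\qquad \gamma(y)=\sum_a y_a\gamma_a\quad(y\in\mathbb R^{2k+1}).$$
Then $\gamma(y)^2=|y|^2$. The group $\mathrm{Spin}(2k+1)$ acts on $S$, with $g\gamma(y)g^{-1}=\gamma(gy)$. Infinitesimally, a skew matrix $R$ acts as $\rho(R)=\frac14\sum_{a,b}R_{ab}\gamma_a\gamma_b$. The subgroup $\mathrm{Spin}(2k)$ preserves the $\pm1$-eigenspaces $S^\pm$ of $\Gamma$.

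For an oriented Euclidean bundle $V$, choose local spin structures and isomorphisms between them on overlaps. The failure of the cocycle condition is the sign twist $o_V$. If $V$ has rank $2k$, the local spinor bundles form an $o_V$-bundle $S(V)=S^+(V)\oplus S^-(V)$. Tensoring with $S(V)$ identifies $o_V$-bundles with Clifford modules, and $\mathrm{Ch}$ is then the character $Ch_{\check w_2(V)}$ of [CW, §4.3].

For a metric connection on $V$ with curvature $R$, put
$$e(V)=\mathrm{Pf}(R/2\pi),\qquad \hat A(V)={\det}^{1/2}\frac{iR/4\pi}{\sinh(iR/4\pi)}.$$
The class $\hat A$ is multiplicative under direct sums and equals $1$ on trivial bundles.

For an oriented Euclidean bundle $\pi:E\to X$ of rank $2k$, the *Thom map* is
$$\Phi_E:K^0(X,w)\to K^0\big(E,\pi^*(w+o_E)\big),\qquad \Phi_E(a)=\pi^*a\cdot U_E .$$
Here $U_E$ is the triple $(\pi^*S^+(E),\pi^*S^-(E),\gamma)$, whose map at $x\in E$ is $\gamma(x)$.

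**Push-forwards.** We use the usual construction of $f_!$, as in [CW1]. Choose a closed embedding $g:X\to\mathbb R^n$ with $n>\dim X$ even. Let $\pi:N\to X$ be the normal bundle of $(f,g):X\to Y\times\mathbb R^n$. It has positive even rank. Let $j:N\to Y\times\mathbb R^n$ be a tubular neighbourhood, and orient $N$ so that $j$ preserves orientation. Let $p:Y\times\mathbb R^n\to Y$ be the projection. Then
$$TX\oplus N\cong f^*TY\oplus\mathbb R^n, \tag{1}$$
and $h(v,t)=pj(tv)$ is a homotopy from $f\pi$ to $pj$. Together these identify the sign twists $\pi^*(o_X+o_N)$ and $(pj)^*o_Y$.

The Thom map $\Phi_{\mathbb R^n}$ of the trivial bundle $p$ is bijective by Bott periodicity, and $f_!a$ is defined by
$$\Phi_{\mathbb R^n}(f_!a)=j_!\,\Phi_N(a). \tag{2}$$

In cohomology, $f_*:H_c^*(X)\to H_c^*(Y)$ is defined by Poincaré duality. That is, $f_*\omega$ is the unique class with
$$\int_Y f_*\omega\wedge\beta=\int_X\omega\wedge f^*\beta\qquad\text{for all closed forms }\beta\text{ on }Y. \tag{3}$$
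For a bundle projection this is integration over the fibre. All our fibres are even-dimensional, so no signs occur.

## 3. The proof

We start with the character of the spin representation.

**Lemma 2.** *If $V$ is an oriented Euclidean bundle of rank $2k$, then*
$$\mathrm{ch}\,S^+(V)-\mathrm{ch}\,S^-(V)=e(V)\,\hat A(V)^{-1}.$$

*Proof.* A metric connection with curvature $R$ induces a connection on $S(V)$ with curvature $\rho(R)$. Both sides are then $SO(2k)$-invariant power series in $R$. So it suffices to compare them on real block-diagonal skew matrices, with $R_{2j-1,2j}=2\pi x_j$.

For such a matrix, $i\rho(R)/2\pi=\sum_j x_j\varepsilon_j/2$. The $\varepsilon_j$ are commuting involutions. Conjugation by $\gamma_{2j}$ reverses the sign of $\varepsilon_j$ alone, so each of their $2^k$ joint eigenspaces is a line. Hence
$$\operatorname{tr}\big(\Gamma e^{\sum_j x_j\varepsilon_j/2}\big)=\prod_j\big(e^{x_j/2}-e^{-x_j/2}\big)=\prod_jx_j\cdot\prod_j\frac{\sinh(x_j/2)}{x_j/2}.\qquad\square$$

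**Proposition 3.** *Let $\pi:E\to X$ be an oriented Euclidean bundle of rank $2k>0$, and let $a\in K^0(X,w)$. Then*
$$\pi_*\mathrm{Ch}(\Phi_Ea)=\mathrm{Ch}(a)\,\hat A(E)^{-1}.$$

*Proof.* Let $q:\Sigma\to X$ be the unit sphere bundle of $E\oplus\mathbb R$, and let $T$ be its vertical tangent bundle. At $y\in\Sigma$, the operator $\gamma(y)$ is an involution of $q^*S(E)$. Let $\Delta^\pm$ be its $\pm1$-eigenbundles, so that
$$\mathrm{ch}\,\Delta^++\mathrm{ch}\,\Delta^-=q^*\mathrm{ch}\,S(E). \tag{4}$$

*Step 1: the fibre integral of $\mathrm{ch}\,\Delta^+$.* The map $\mathrm{Spin}(2k+1)\to S^{2k}$, $g\mapsto ge_{2k+1}$, is the spin structure of the sphere, with $g$ lying over the frame $(ge_1,\dots,ge_{2k})$. Since $\gamma(ge_{2k+1})=g\Gamma g^{-1}$, the map $[g,s]\mapsto gs$ identifies the half-spinor bundles of the sphere with the eigenbundles of $\gamma(y)$. This identification is equivariant, so it commutes with the lifted transition functions of $E$. Thus $\Delta^\pm=S^\pm(T)$.

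Also $T\oplus\mathbb R\cong q^*(E\oplus\mathbb R)$, so $\hat A(T)=q^*\hat A(E)$ in cohomology. Lemma 2, applied to $T$, gives
$$\mathrm{ch}\,\Delta^+-\mathrm{ch}\,\Delta^-=e(T)\,q^*\hat A(E)^{-1}. \tag{5}$$

We have $q_*q^*=0$, because the fibres have positive dimension. We also have $q_*e(T)=2$. Indeed, the round unit sphere has curvature $R_{ab}=\theta^a\wedge\theta^b$ in an orthonormal coframe. Its Euler form is therefore $(2k-1)!!/(2\pi)^k$ times its volume form, and its volume is $2(2\pi)^k/(2k-1)!!$.

Add (4) and (5), apply $q_*$, and divide by $2$:
$$q_*\mathrm{ch}\,\Delta^+=\hat A(E)^{-1}. \tag{6}$$

*Step 2: $\Delta^+$ extends the Thom class.* Embed $E$ in $\Sigma$ by the orientation-preserving stereographic map
$$\kappa(x)=\frac{(2x,\;1-|x|^2)}{1+|x|^2}.$$
For $s\in S^+(E)$ we have $\gamma(x)s\in S^-(E)$, and hence
$$\big(2\gamma(x)+(1-|x|^2)\Gamma\big)\big(s+\gamma(x)s\big)=(1+|x|^2)\big(s+\gamma(x)s\big).$$
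Comparing dimensions, the fibre of $\Delta^+$ at $\kappa(x)$ is the graph of $\gamma(x):S^+(E)\to S^-(E)$. At the remaining point $(0,-1)$ of each sphere, the fibre is $S^-(E)$.

Let $\mathrm{pr}:\Delta^+\to q^*S^-(E)$ be the projection. The triple $(\Delta^+,q^*S^-(E),\mathrm{pr})$ thus restricts to $U_E$ on $E$ and is invertible off the zero section. Its product with $q^*a$ therefore represents $\kappa_!\Phi_Ea$. Since $q$ is proper, $q^*a$ already has compact support, so in this product we may deform $\mathrm{pr}$ linearly to $0$. This gives
$$\kappa_!\Phi_Ea=q^*a\otimes\Delta^+-q^*a\otimes q^*S^-(E).$$
By (C1), (C2), the identity $q_*q^*=0$ and (6),
$$\pi_*\mathrm{Ch}(\Phi_Ea)=q_*\mathrm{Ch}(\kappa_!\Phi_Ea)=\mathrm{Ch}(a)\;q_*\big(\mathrm{ch}\,\Delta^+-q^*\mathrm{ch}\,S^-(E)\big)=\mathrm{Ch}(a)\,\hat A(E)^{-1}.\qquad\square$$

**Proof of Theorem 1.** For every closed form $\beta$ on $Y$,
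$$
\begin{aligned}
\int_Y\mathrm{Ch}(f_!a)\,\beta
&=\int_{Y\times\mathbb R^n}\mathrm{Ch}(\Phi_{\mathbb R^n}f_!a)\;p^*\beta&&\text{by Proposition 3 for }p,\\
&=\int_N\mathrm{Ch}(\Phi_Na)\;(pj)^*\beta&&\text{by (2) and (C1),}\\
&=\int_N\mathrm{Ch}(\Phi_Na)\;\pi^*f^*\beta&&\text{since }pj\simeq f\pi,\\
&=\int_X\mathrm{Ch}(a)\,\hat A(N)^{-1}f^*\beta&&\text{by Proposition 3 for }\pi.
\end{aligned}\tag{7}
$$
Replace $\beta$ by $\hat A(Y)\beta$. By (1), $\hat A(N)^{-1}f^*\hat A(Y)=\hat A(X)$ in cohomology. The theorem now follows from (3). $\square$

## 4. Arbitrary twistings

Let $\tau$ be a differential twisting on $M$, that is, a $PU(\mathcal H)$-bundle with a gerbe connection and a curving. Normalise its local curving forms $B_i$ so that $dB_i=H$ is its curvature 3-form. The twisted Chern character takes values in $H_c^{ev}(M,d-H)$.

We recall its Chern–Weil description; see [BCMMS, MS]. A class has the form $[P]-[P_0]$. Here $P_0$ is a scalar idempotent matrix, and $P$ is an idempotent that differs from $P_0$ by a matrix of smooth, compactly supported sections of the associated bundle of trace-class operators. Choose a module connection $\{\nabla_i\}$ on the twisted Hilbert bundle defining $\tau$, and put $F_P=(P\nabla_iP)^2$. The character is represented on $U_i$ by
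$$e^{B_i}\operatorname{tr}\big(Pe^{iF_P/2\pi}-P_0e^{iF_{P_0}/2\pi}\big).$$

This form is natural and vanishes off the support of $P-P_0$, which gives (C1). Tensoring with $W$ replaces each curvature $F$ by $F\otimes1+1\otimes F_W$, which gives (C2). Sign changes again have no effect. We use no other properties of the character.

The map $f_!$ is still defined by (2), with twistings identified along the homotopy $h$. The map $f_*$ is still characterised by (3), now for forms $\beta$ with $(d+H)\beta=0$. The duality between $H_c^*(Y,d-H)$ and $H^*(Y,d+H)$ used here follows from ordinary Poincaré duality by the finite filtration by form degree.

**Theorem 4.** *Let $f$ be as in Theorem 1, and let $\tau$ be any differential twisting on $Y$. For $a\in K^0(X,f^*\tau+o_X)$, the class $f_!a\in K^0(Y,\tau+o_Y)$ satisfies*
$$\mathrm{Ch}(f_!a)\,\hat A(Y)=f_*\big(\mathrm{Ch}(a)\,\hat A(X)\big)\qquad\text{in }H_c^{ev}(Y,d-H).$$

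*Proof.* Proposition 3 holds with the same proof. Step 1 does not involve $a$. In Step 2, represent $a$ by a Fredholm family that is invertible off a compact set. The graded tensor product is again invertible wherever either factor is, so the deformation of $\mathrm{pr}$ remains valid.

In (7), only the third equality needs a further argument. Identifying twistings along $h$ means the following. Extend $u_0=\Phi_Na$ to a class
$$u\in K^0\big(N\times[0,1],\,h^*(\tau+o_Y)\big),$$
and apply $j_!$ to its restriction $u_1$ at $t=1$. If $(d+H)\beta=0$, then $\mathrm{Ch}(u)\wedge h^*\beta$ is a $d$-closed form with compact support. Stokes' theorem and (C1) give
$$\int_N\mathrm{Ch}(u_1)\,(pj)^*\beta=\int_N\mathrm{Ch}(u_0)\,\pi^*f^*\beta .$$
This is the third equality. The rest of the proof is unchanged. $\square$

Since $2o_Y=0$, replacing $\tau$ by $\tau+o_Y$ gives the formula for
$$f_!:K^0(X,f^*\tau+o_X+f^*o_Y)\to K^0(Y,\tau).$$
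This is the general Riemann–Roch formula stated at the end of [CW, §5].

**The index formula.** The application [CW, Theorem 6.1] follows as it does there. Let $(M,\iota,\nu,\eta,[E])$ be an even twisted geometric cycle for $(X,\alpha)$, let $\xi\in K^0(X,\alpha)$, and put $b=\eta_*(\iota^*\xi\otimes E)\in K^0(M,o_M)$. By naturality of the Kasparov product, the pairing of $\xi$ with the cycle is $\langle b,[M]\rangle$, the index of the Dirac operator on the virtual Clifford module $b$.

The K-theoretic Atiyah–Singer theorem says that this index equals $\epsilon_!b$, where $\epsilon:M\to\mathrm{pt}$; see [CW1, Theorem 1.1(2)]. Theorem 1 for $\epsilon$ then gives
$$\big\langle\xi,(M,\iota,\nu,\eta,[E])\big\rangle=\int_M\mathrm{Ch}\big(\eta_*(\iota^*\xi\otimes E)\big)\,\hat A(M).$$
The identification of the analytic index with $\epsilon_!$ is also an input in [CW]. It is used only for this application, and not for Theorems 1 and 4.
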